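\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\it Proof. }}{\ $\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\JL}{\mbox{\pounds}}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sn}[2]{[\![#1,#2]\!]}
\newcommand{\sj}[2]{[\![#1,#2]\!]^{\Phi}}

\title{A Cartan formula for Jacobi algebroids and homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Grabowski and Marmo proved that the Jacobi-Lie differentials represent the
Schouten-Jacobi bracket of a Jacobi algebroid on forms, and obtained from
this the generating operators of Jacobi elements and the
Lichnerowicz-Jacobi homology. Their proof gauges the calculus of an
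auxiliary Lie algebroid over $M\times\R$. A direct proof is given here. Each
Jacobi-Lie differential is written by a Cartan formula with two operators
whose composition is zero, and the theorem follows from a single commutator.
The Jacobi identity for the bracket and the gauging theorem, formerly the
starting point, become corollaries.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the central result of
Grabowski and Marmo \cite{GM2}: the Cartan calculus of a Jacobi algebroid,
together with the generating operators and the homology which it produces.

\medskip
Let $E$ be a Lie algebroid over $M$ with anchor $\rho$. We write $A(E)$ for
the Grassmann algebra of multisections, $A(E^*)$ for that of forms, and $\D$
for the exterior derivative. For homogeneous $X,Y,Z\in A(E)$ the letters
$x,y,z$ stand for the shifted degrees, $x=|X|-1$ and so on. The {\it
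Schouten bracket} $\sn{\cdot}{\cdot}$ is the graded Poisson bracket of
degree $-1$ on $A(E)$ which extends the bracket of sections and satisfies
$\sn Xf=\rho(X)f$ for a section $X$ and a function $f$. All such brackets on
$A(E)$ come from Lie algebroids \cite{KS1}.

A {\it Jacobi algebroid} \cite{GM1}, or generalized Lie algebroid \cite{IM},
is given by $E$ and a 1-form $\Phi$ with $\D\Phi=0$. With the abbreviation
$X_\Phi=i_\Phi X$, its {\it Schouten-Jacobi bracket} is
\begin{equation}\label{sj}
\sj XY=\sn XY+x\,X\we Y_\Phi-(-1)^xy\,X_\Phi\we Y .
\end{equation}
Let $i_X$ be the contraction and $\Li_X=i_X\D+(-1)^x\D i_X$ the Lie
differential. For $a\in\R$, the {\it Jacobi-Lie differential} of \cite{GM2}
acts on a form $\mu$ by
\begin{equation}\label{jl}
\JL^a_X\mu=\Li_X\mu+(|\mu|+a)\,i_{X_\Phi}\mu-(-1)^xx\,\Phi\we i_X\mu .
\end{equation}
The result in question (\cite{GM2}, Theorem 5 and Corollary 4) says that
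\begin{equation}\label{intro}
\JL^a_X\JL^a_Y-(-1)^{xy}\JL^a_Y\JL^a_X=-\JL^a_{\sj YX},
\end{equation}
and that for a bisection $P$ with $\sj PP=0$ each $\JL^a_P$ is a homology
operator generating the Schouten bracket of a Lie algebroid on $E^*$. For
Jacobi manifolds this homology was studied in \cite{LLMP,Va}. The operators
$\JL^0_P$ and $\JL^1_P$ are attributed in \cite{GM2} to \cite{ILMP}.

\medskip
The only earlier proof of (\ref{intro}) known to us is that of \cite{GM2}.
It starts with a Lie algebroid $\hat E$ over $M\times\R$, constructed in
\cite{IM}, in which $\Phi=\D t$. Next it uses the gauging theorem, with a
reference to \cite{GM1}: the map $X\mapsto e^{-xt}X$ takes (\ref{sj}) to the
Schouten bracket of $\hat E$. Then the Lie differentials of $\hat E$ are
computed on the forms $e^{(|\mu|+a)t}\mu$, and their classical commutation
rule is carried back to $E$. Vaisman \cite{Va} had treated Jacobi manifolds
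in a similar way, by Poissonization.

We need neither $\hat E$, nor the gauging theorem, nor the classical
commutation rule for Lie differentials. They are replaced by the observation
that the operators $D_a\mu=\D\mu+(|\mu|+a)\,\Phi\we\mu$ satisfy
\[
\JL^a_X=i_XD_a+(-1)^xD_{a+1}i_X,\qquad D_aD_{a+1}=0 .
\]
Although $D_a^2\ne0$ in general, this is enough to run the usual argument
for derived brackets (cf.\ \cite{KS2} and the proof of Theorem 4 in
\cite{GM2}), provided that all values of $a$ are considered together. In each
degree $D_a$ is a twisted differential of the kind used by Witten \cite{Wi},
and the shift of $a$ is what remains of the exponential weights of
\cite{GM2}. The derivation $D_0$ corresponds to a Hamiltonian used by Antunes
and Laurent-Gengoux \cite{AL}, who proved the Jacobi identity for (\ref{sj})
by computing with the big bracket.

\medskip
Section 2 contains the whole proof of (\ref{intro}). In section 3 we obtain
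the generating operators. Section 4, on which nothing else depends, derives
the Jacobi identity for (\ref{sj}) and the gauging theorem. The parts of
\cite{GM2} on linear Jacobi structures, Courant brackets and
polydifferential operators are independent of (\ref{intro}) and are not
discussed.

\section{The Cartan formula}

We denote by $[\cdot,\cdot]$ the graded commutator of operators on $A(E^*)$.
Functions act by multiplication, $i_f\mu=f\mu$, and $i_{X\we Y}=i_Yi_X$.
Thus $i_X$ has degree $-(x+1)$, we have $\Li_X=[i_X,\D]$, and contractions
graded commute. Put $\ep\mu=\Phi\we\mu$ and $N\mu=|\mu|\mu$. Since $\Phi$ is
a closed 1-form,
\begin{equation}\label{sq}
(\D+s\ep)^2=0\qquad\text{for all }s\in\R .
\end{equation}
Besides this we use two elementary identities (cf.\ \cite{Mi}):
\begin{align}
[i_X,\ep]=i_X\ep+(-1)^x\ep\,i_X&=i_{X_\Phi},\label{c1}\\
[\Li_X,i_Y]&=-i_{\sn YX}.\label{c2}
\end{align}
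We recall why they hold. The first, valid for any 1-form $\Phi$, is clear
for functions and sections, and passes to products because $i_\Phi$ is a
derivation. The second passes from $(X,Y)$ and $(X,Z)$ to $(X,Y\we Z)$ by
the Leibniz rule
$\sn{Y\we Z}X=Y\we\sn ZX+(-1)^{x(z+1)}\sn YX\we Z$. It passes from $(X,Y)$
to $(Y,X)$ because $[[i_X,i_Y],\D]=0$ gives
$[\Li_X,i_Y]=-(-1)^{xy}[\Li_Y,i_X]$. So it reduces to functions and
sections, where it expresses the definition of $\D$.

In this notation
\begin{equation}\label{ops}
D_a=\D+\ep(N+a),\qquad
\JL^a_X=\Li_X+i_{X_\Phi}(N+a)-(-1)^xx\,\ep\,i_X .
\end{equation}

\begin{lemma}
For all $a\in\R$ we have $D_aD_{a+1}=0$ and
\begin{align}
\JL^a_X&=i_XD_a+(-1)^xD_{a+1}i_X,\label{cartan}\\
\JL^{a-1}_XD_a&=(-1)^xD_a\JL^a_X.\label{chain}
\end{align}
\end{lemma}
\begin{pf}
Let $\mu$ be homogeneous and put $s=|\mu|+a$. Then
$D_aD_{a+1}\mu=(\D+(s+1)\ep)^2\mu=0$. The form $i_X\mu$ has degree
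$|\mu|-x-1$, so the right-hand side of (\ref{cartan}) sends $\mu$ to
\[
i_X(\D+s\ep)\mu+(-1)^x(\D+(s-x)\ep)\,i_X\mu
=\Li_X\mu+s\,[i_X,\ep]\mu-(-1)^xx\,\ep\,i_X\mu .
\]
By (\ref{c1}) this is $\JL^a_X\mu$. It follows that both sides of
(\ref{chain}) equal $(-1)^xD_ai_XD_a$.
\end{pf}

\begin{lemma}
For all $a\in\R$,
\begin{equation}\label{mixed}
\JL^{a+1}_Xi_Y-(-1)^{x(y+1)}i_Y\JL^a_X=-i_{\sj YX}.
\end{equation}
\end{lemma}
\begin{pf}
We commute the three terms of $\JL^a_X$ in (\ref{ops}) with $i_Y$. The first
is given by (\ref{c2}). Since $[N,i_Y]=-(y+1)i_Y$ and
$[\ep,i_Y]=(-1)^yi_{Y_\Phi}$, the other two are given by
\begin{align*}
[i_{X_\Phi}(N+a),i_Y]&=-(y+1)\,i_{Y\we X_\Phi},\\
[\ep\,i_X,i_Y]&=(-1)^{(x+1)(y+1)+y}\,i_{X\we Y_\Phi}
=-(-1)^{x+y}\,i_{Y_\Phi\we X}.
\end{align*}
Comparing the sum with (\ref{sj}), we find
\begin{equation}\label{six}
[\JL^a_X,i_Y]=-i_{\sn YX}-(y+1)\,i_{Y\we X_\Phi}+(-1)^yx\,i_{Y_\Phi\we X}
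=-i_{\sj YX}-i_{Y\we X_\Phi}.
\end{equation}
Now add $(\JL^{a+1}_X-\JL^a_X)\,i_Y=i_{X_\Phi}i_Y=i_{Y\we X_\Phi}$.
\end{pf}

\begin{theorem}[\cite{GM2}, Theorem 5]
For every Jacobi algebroid, all homogeneous $X,Y\in A(E)$ and all $a\in\R$,
\[
[\JL^a_X,\JL^a_Y]=-\JL^a_{\sj YX}.
\]
\end{theorem}
\begin{pf}
Put $Z=\sj YX$, so that $z=x+y$. We move $\JL_X$ to the right through each of
the two terms of $\JL^a_Y$, using (\ref{mixed}) to pass $i_Y$ and
(\ref{chain}) to pass $D$:
\begin{align*}
\JL^a_X\,i_YD_a
&=(-1)^{x(y+1)}i_Y\JL^{a-1}_XD_a-i_ZD_a
=(-1)^{xy}\,i_YD_a\,\JL^a_X-i_ZD_a,\\
\JL^a_X\,D_{a+1}i_Y
&=(-1)^xD_{a+1}\JL^{a+1}_Xi_Y
=(-1)^{xy}\,D_{a+1}i_Y\,\JL^a_X-(-1)^xD_{a+1}i_Z .
\end{align*}
By (\ref{cartan}), the first line plus $(-1)^y$ times the second reads
$\JL^a_X\JL^a_Y=(-1)^{xy}\JL^a_Y\JL^a_X-\JL^a_Z$.
\end{pf}

\noindent
{\bf Remark.} Formula (\ref{six}) is Theorem 6 of \cite{GM2}, except that in
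the arXiv version the last term is printed with an extra factor $(-1)^x$.
That factor has to be omitted: for $Y=1$ the commutator vanishes, while
$\sj1X=-X_\Phi$.

\section{Generating operators and homology}

A {\it Jacobi element} is a bisection $P\in A^2(E)$ with $\sj PP=0$. We write
$P_\mu=i_\mu P$ for a 1-form $\mu$, and we put $\D^\Phi=\D+\ep$ and
$\Li^\Phi_X=[i_X,\D^\Phi]$.

An operator on $A(E^*)$ has {\it order} $\le r$ if its iterated graded
commutator with any $r+1$ multiplications $m_\mu=\mu\we\cdot\,$ vanishes.
Order $\le0$ means a multiplication, and the derivations are the operators of
order $\le1$ which kill $1$. If two operators have orders $\le r$ and
$\le s$, their product has order $\le r+s$ and their graded commutator has
order $\le r+s-1$.

\begin{theorem}[\cite{GM2}, Corollary 4 and Theorem 7]
Let $P$ be a Jacobi element and $a\in\R$. The operator $\pa=\JL^a_P$ has
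degree $-1$ and square zero, and it anticommutes with $i_{P_\Phi}$. The
bracket
\begin{equation}\label{gen}
\sn\mu\nu_P=(-1)^{|\mu|}\bigl(\pa(\mu\we\nu)-\pa\mu\we\nu
-(-1)^{|\mu|}\mu\we\pa\nu\bigr)
\end{equation}
is independent of $a$. It is the Schouten bracket of a Lie algebroid on $E^*$
with anchor $\mu\mapsto\rho(P_\mu)$, whose bracket of 1-forms is
\begin{equation}\label{one}
\begin{split}
\sn\mu\nu_P&=i_{P_\mu}\D^\Phi\nu-i_{P_\nu}\D^\Phi\mu
+\D^\Phi\langle P,\mu\we\nu\rangle\\
&=\Li^\Phi_{P_\mu}\nu-\Li^\Phi_{P_\nu}\mu-\D^\Phi\langle P,\mu\we\nu\rangle .
\end{split}
\end{equation}
\end{theorem}
\begin{pf}
The degree of $\pa$ is $-1$, so Theorem 1 gives $2\pa^2=[\pa,\pa]=0$. The
same holds for $\JL^{a+1}_P=\pa+i_{P_\Phi}$, whence $[\pa,i_{P_\Phi}]=0$.
Changing $a$ adds to $\pa$ a multiple of the derivation $i_{P_\Phi}$, which
does not affect (\ref{gen}).

Next, $\D$ and $N$ are derivations and $i_P$ has order $\le2$, so $\pa$ has
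order $\le2$ by (\ref{ops}). Also $\pa1=0$. By a result of Koszul \cite{Kz},
(\ref{gen}) is then a graded Poisson bracket; here is the argument.
Antisymmetry follows from the graded commutativity of forms. The operator
\[
H_\mu=\sn\mu\cdot_P=(-1)^{|\mu|}\bigl([\pa,m_\mu]-m_{\pa\mu}\bigr)
\]
has order $\le1$ and kills $1$, so it is a derivation. As $\pa^2=0$, the
operator $[H_\mu,\pa]=\pm[m_{\pa\mu},\pa]$ also has order $\le1$. Hence,
modulo multiplications,
\[
[H_\mu,H_\nu]\equiv(-1)^{|\nu|}[H_\mu,[\pa,m_\nu]]
\equiv(-1)^{|\mu|+|\nu|-1}[\pa,[H_\mu,m_\nu]]\equiv H_{\sn\mu\nu_P}.
\]
Both ends kill $1$, so they are equal. This is the Jacobi identity.

Thus (\ref{gen}) is the Schouten bracket of a Lie algebroid on $E^*$. To
identify it, take $a=0$, so that $\pa=i_PD_0-D_1i_P$. The operator $D_0$ is a
derivation, equal to $\D$ on functions and to $\D^\Phi$ on 1-forms, and
$D_1=\D^\Phi$ on functions. For a function $f$ and 1-forms $\mu,\nu$ we get
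$\pa f=0$, $\pa\mu=i_P\D^\Phi\mu$ and, by (\ref{c1}) with $\mu$ or $\nu$ in
place of $\Phi$,
\begin{align*}
\pa(f\mu)&=f\pa\mu-i_P(\mu\we\D f)=f\pa\mu-\rho(P_\mu)f,\\
\pa(\mu\we\nu)&=i_P(\nu\we\D^\Phi\mu-\mu\we\D^\Phi\nu)
-\D^\Phi\langle P,\mu\we\nu\rangle\\
&=(\pa\mu)\nu-(\pa\nu)\mu+i_{P_\nu}\D^\Phi\mu-i_{P_\mu}\D^\Phi\nu
-\D^\Phi\langle P,\mu\we\nu\rangle .
\end{align*}
This gives the anchor and the first line of (\ref{one}). The second line
follows from $i_{P_\mu}\nu=-i_{P_\nu}\mu=\langle P,\mu\we\nu\rangle$.
\end{pf}

\noindent
{\bf Example.} Take for $E=TM\oplus\R$ the algebroid of first-order
differential operators. Let $I$ be the identity operator and let $\Phi$ be
the projection onto $\R$. The Jacobi elements $P=\Lambda+I\we\Gamma$ are the
Jacobi structures on $M$ (see \cite{GM1}). Write a $k$-form on $E$ as
$(\mu,\nu)=\mu+\Phi\we\nu$, with $\mu,\nu$ forms on $M$. Then
\[
D_a(\mu,\nu)=(\D\mu,\ (k+a)\mu-\D\nu),\qquad
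i_P(\mu,\nu)=(i_\Lambda\mu+i_\Gamma\nu,\ i_\Lambda\nu),
\]
and (\ref{cartan}) yields
\[
\JL^a_P(\mu,\nu)=\bigl(\Li_\Lambda\mu-\Li_\Gamma\nu+(k+a)i_\Gamma\mu,\
-\Li_\Lambda\nu+i_\Lambda\mu-(k+a-1)i_\Gamma\nu\bigr).
\]
For $a=0$ this is the Lichnerowicz-Jacobi homology operator of
\cite{LLMP,Va}, in the form given in \cite{GM2}.

\section{The Jacobi identity and gauging}

So far we have not used that (\ref{sj}) is a graded Lie bracket. We can now
deduce it.

\begin{corollary}[\cite{IM}]
The Schouten-Jacobi bracket is a graded Lie bracket on $A(E)$.
\end{corollary}
\begin{pf}
Antisymmetry is immediate from (\ref{sj}). For a homogeneous operator $T$ put
$\sigma_XT=\JL^1_XT-(-1)^{x|T|}T\JL^0_X$. Left and right compositions graded
commute, so Theorem 1 for $a=0$ and $a=1$ gives
$[\sigma_X,\sigma_Y]=-\sigma_{\sj YX}$. Apply both sides to $i_Z$. By
Lemma 2, $\sigma_Xi_Z=-i_{\sj ZX}$, and a multisection is determined by its
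contraction. Therefore
\[
\sj{\sj ZY}X-(-1)^{xy}\sj{\sj ZX}Y=\sj Z{\sj YX},
\]
which is the graded Jacobi identity.
\end{pf}

Let $\hat E=E\times\R$ be the Lie algebroid over $M\times\R$ from \cite{IM}.
Its exterior derivative $\hat\D$ agrees with $\D$ on forms independent of the
coordinate $t$ of $\R$, and $\hat\D t=\Phi$. Put $\tilde U(X)=e^{-xt}X$.

\begin{corollary}[\cite{GM2}, Theorem 3]
The Schouten bracket of $\hat E$ satisfies
$\sn{\tilde U(Y)}{\tilde U(X)}=\tilde U(\sj YX)$.
\end{corollary}
\begin{pf}
Put $W_a\mu=e^{(|\mu|+a)t}\mu$. Then $\hat\D W_a=W_{a-1}D_a$ and
$i_{\tilde U(X)}W_a=W_{a+1}i_X$, so (\ref{cartan}) gives
$\Li_{\tilde U(X)}W_a=W_a\JL^a_X$. By (\ref{c2}) in $\hat E$ and Lemma 2,
\[
i_{\sn{\tilde U(Y)}{\tilde U(X)}}W_a
=-W_{a+1}\bigl(\JL^{a+1}_Xi_Y-(-1)^{x(y+1)}i_Y\JL^a_X\bigr)
=i_{\tilde U(\sj YX)}W_a .
\]
The forms $W_a\mu$ span every fibre of $\bigwedge\hat E^*$, so the two
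multisections are equal.
\end{pf}

\section{Conclusions}

The Jacobi-Lie differentials obey the same rules as ordinary Lie
differentials, once $\D$ is allowed to lower the parameter $a$ by one and the
contractions to raise it by one. These rules are (\ref{cartan}),
(\ref{chain}) and (\ref{mixed}). They are checked on the given algebroid from
(\ref{sq})--(\ref{c2}), and the cocycle condition enters only through
$D_aD_{a+1}=0$. The representation theorem is a two-line consequence of them,
and it leads to the homology operators for every Jacobi element and every
value of $a$.

\begin{thebibliography}{LLMP}

\bibitem[AL]{AL} P.~Antunes and C.~Laurent-Gengoux, {\it Jacobi structures in
supergeometric formalism}, arXiv:1012.2739.

\bibitem[GM1]{GM1} J.~Grabowski and G.~Marmo, {\it Jacobi structures
revisited}, J. Phys. A {\bf 34} (2001), 10975--10990; arXiv:math/0111148.

\bibitem[GM2]{GM2} J.~Grabowski and G.~Marmo, {\it The graded Jacobi algebras
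and (co)homology}, J. Phys. A {\bf 36} (2003), 161--181; arXiv:math/0207017.
Statements are numbered as in the arXiv version.

\bibitem[ILMP]{ILMP} D.~Iglesias, B.~L\'opez, J.~C.~Marrero and E.~Padr\'on,
{\it Triangular generalized Lie bialgebroids: homology and cohomology
theories}, Banach Center Publ. {\bf 54} (2001), 111--133.

\bibitem[IM]{IM} D.~Iglesias and J.~C.~Marrero, {\it Generalized Lie
bialgebroids and Jacobi structures}, J. Geom. Phys. {\bf 40} (2001);
arXiv:math/0008105.

\bibitem[KS1]{KS1} Y.~Kosmann-Schwarzbach, {\it Exact Gerstenhaber algebras
and Lie bialgebroids}, Acta Appl. Math. {\bf 41} (1995), 153--165.

\bibitem[KS2]{KS2} Y.~Kosmann-Schwarzbach, {\it Derived brackets}, Lett. Math.
Phys. {\bf 69} (2004), 61--87; arXiv:math/0312524.

\bibitem[Kz]{Kz} J.-L.~Koszul, {\it Crochet de Schouten-Nijenhuis et
cohomologie}, Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem[LLMP]{LLMP} M.~de Le\'on, B.~L\'opez, J.~C.~Marrero and E.~Padr\'on,
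{\it Lichnerowicz-Jacobi cohomology and homology of Jacobi manifolds: modular
class and duality}, arXiv:math/9910079.

\bibitem[Mi]{Mi} P.~W.~Michor, {\it Remarks on the Schouten-Nijenhuis
bracket}, Rend. Circ. Mat. Palermo (2) Suppl. {\bf 16} (1987), 207--215.

\bibitem[Va]{Va} I.~Vaisman, {\it The BV-algebra of a Jacobi manifold}, Ann.
Polon. Math. {\bf 73} (2000), 275--290; arXiv:math/9904112.

\bibitem[Wi]{Wi} E.~Witten, {\it Supersymmetry and Morse theory}, J.
Differential Geom. {\bf 17} (1982), 661--692.

\end{thebibliography}
\end{document}
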